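# Wandering intervals for affine interval exchange maps on a prescribed translation surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a translation surface which is not too well approximated by covers of tori, for instance a surface with algebraic periods which is not itself such a cover. We prove that, in almost every direction on $X$, almost every affine deformation of the return map has a wandering interval. The Diophantine hypothesis cannot be removed.

**CONTENTS**

0. Introduction
1. Renormalization along a line of interval exchange maps
2. Diophantine estimates for the Kontsevich–Zorich cocycle
3. Wandering intervals for Diophantine surfaces
4. Surfaces which are very close to torus covers

References

## 0. Introduction

A circle homeomorphism without periodic points can fail to be conjugate to a rotation only by having a wandering interval. Denjoy's theorem excludes such intervals for $C^2$ diffeomorphisms, and also for piecewise affine homeomorphisms [He].

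In higher genus the part of rotations is played by the standard interval exchange maps (i.e.m.), which are the return maps of linear flows on translation surfaces. Let $T_0$ be a uniquely ergodic i.e.m. with length vector $\lambda\in\mathbb R^{\mathcal A}$. For $w\in\mathbb R^{\mathcal A}$, let $\mathrm{Aff}(T_0,w)$ be the set of affine i.e.m. of $[0,1]$ which have slopes $\exp w_\alpha$ and the same Rauzy–Veech path as $T_0$. These maps are semi-conjugate to $T_0$. They exist exactly when $w$ lies in the hyperplane $E_1=\{\langle\lambda,w\rangle=0\}$ [MMY, §2.1]. Their behaviour depends on the *exponent*
$$\chi(w)=\limsup\frac{\log\|Bw\|}{\log\|B\|},$$
where $B$ runs through the products of the first Rauzy–Veech matrices of $T_0$.

The first affine i.e.m. with wandering intervals were found by Levitt [L]. Uniquely ergodic examples with periodic combinatorics are due to Camelier and Gutierrez [CG], and were studied and extended in [Co], [BHM] and [CGM].

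Marmi, Moussa and Yoccoz [MMY] treated Lebesgue almost every $T_0$ of genus $g\ge2$. They proved that wandering intervals occur whenever $\chi(w)$ is the second Lyapunov exponent of the Kontsevich–Zorich cocycle. Ghazouani and Ulcigrai [GU] used this to prove rigidity in genus two, and recorded the conjecture that any positive exponent is enough. Trujillo and Ulcigrai [TU] showed that, for almost every $T_0$, there is no wandering interval when $\chi(w)\le0$. Ferenczi, Hubert and Zamboni [FHZ] gave self-similar i.e.m. on a cover of the torus for which no slope vector produces one.

Theorems about almost every length vector say nothing about a given surface, such as a Veech surface or the unfolding of a rational triangle. Here we fix the surface and let only the direction vary.

Let $X$ be given by suspension data $(\pi,\lambda,\tau)$. Let $T_s$ be the i.e.m. with combinatorial data $\pi$ and lengths $\lambda_s=\lambda+s\tau$, where $s$ runs over the interval $\mathcal I$ on which these lengths are positive. The $T_s$ are return maps of the linear flows on $X$ in an interval of directions. Countably many such families account for almost every direction on any surface.

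The real and imaginary parts of the holomorphic form span the *tautological plane* $\mathbb T\subset H^1(X,\mathbb R)$. This plane is rational if and only if $X$ covers a torus. We call $X$ **Diophantine** if there is $A>0$ such that every rational plane $R$ satisfies
$$\operatorname{dist}(\mathbb T,R)\ge A^{-1}\operatorname{ht}(R)^{-A}.$$
Here $\operatorname{ht}(R)$ is the norm of a primitive integer Plücker vector of $R$.

Let $\mathcal M$ be the closure of the $\mathrm{SL}(2,\mathbb R)$-orbit of $X$. Let $H\subset H^1(X,\mathbb R)$ be the smallest rational subspace containing the projection of the tangent space of $\mathcal M$. The Lyapunov exponents of $H$ lying in $(0,1)$ will be called **principal**. There are $\frac12\dim H-1$ of them, counted with multiplicity, hence at least one if $X$ is not a torus cover.

Put $E(\theta)=\{w:\chi(w)\le\theta\}$. We say that $w\in E_1$ is **$\theta$-wandering** if every $T\in\mathrm{Aff}(T_s,w)$ has the following two properties:

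- the wandering intervals of $T$ cover $[0,1]$ up to a null set;
- for each wandering interval $K$ and each $\varepsilon>0$, there is $C$ such that $|T^kK|\le C\exp(-|k|^{\theta-\varepsilon})$ for all $k\in\mathbb Z$.

**Theorem A.** *Let $X$ be Diophantine. For almost every $s\in\mathcal I$ and every principal exponent $\theta$, the following holds for $T_s$.*

*(i) If $\theta$ is a simple exponent of $H^1(X,\mathbb R)$, every $w$ with $\chi(w)=\theta$ is $\theta$-wandering.*

*(ii) For every linear subspace $V$ with $E(\theta)\subset V\subset E_1$, the vectors of $V$ which are not $\theta$-wandering form a set of Hausdorff dimension at most $\dim V-1$.*

*In particular, for almost every $w\in E_1$, every map in $\mathrm{Aff}(T_s,w)$ has a wandering interval.*

**Corollary.** *(a) Theorem A applies to every surface with algebraic periods which is not a torus cover, and to every non-arithmetic Veech surface. It also applies to almost every surface of any affine invariant submanifold which does not consist of torus covers.*

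*(b) Let $X$ be Diophantine. Assume that it has genus two, or that its orbit is dense in a component of a stratum. Then, for almost every $s$, every $w\in E_1$ with $\chi(w)>0$ is $\chi(w)$-wandering.*

By Fubini's theorem, the Corollary contains the theorem of [MMY] and its extension to all positive exponents. It is natural to ask whether Theorem A holds for every surface which is not a torus cover. It does not.

**Theorem B.** *For every irreducible $\pi$, there is a residual set of suspension data $(\lambda,\tau)$ with the following property. For almost every $s\in\mathcal I$, no affine i.e.m. with the Rauzy–Veech path of $T_s$ has a wandering interval.*

In genus at least two the torus covers form a meagre set, so most of these surfaces are not torus covers. We do not decide the case of an individual vector $w$ whose exponent is multiple or is not principal.

Section 1 sets up the renormalization along the family $T_s$. Section 2 shows that a fixed class in $H$ stays far from the rational hyperplanes which have small height after renormalization. Section 3 proves Theorem A. As in [CG], [BHM] and [MMY], wandering intervals come from the maxima of Birkhoff sums. In [MMY] competing maxima are separated by moving $\lambda$ in an open set, which is not possible here. We show instead that only subexponentially many floors of a tower can carry a maximum, for all slope vectors together, and that a near tie between two of them confines $s$ to a very short interval. Section 4 proves Theorem B.

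## 1. Renormalization along a line of interval exchange maps

### 1.1 Suspensions and Hodge norms

We use the conventions of [MMY, §1]. The alphabet $\mathcal A$ has $d$ letters, and $T_{\pi,\lambda}$ translates the subinterval $I_\alpha\subset I$ by $(\Omega\lambda)_\alpha$. The cone $\Theta_\pi$ of suspension data is defined by
$$\sum_{\pi_t\alpha\le k}\tau_\alpha>0>\sum_{\pi_b\alpha\le k}\tau_\alpha\qquad(1\le k<d).$$
The heights $q=-\Omega\tau$ are positive, and $\max_\alpha|\tau_\alpha|\le\max_\alpha q_\alpha$. In Sections 1–3 we normalize the area of $X$ to be $1$.

Let $\Sigma$ be the set of singularities of $X$. Closing the vertical return trajectories along $I$ identifies $\mathbb R^{\mathcal A}$ with $H^1(X\setminus\Sigma,\mathbb R)$. Then $H^1(X,\mathbb R)=\operatorname{Im}\Omega$, and $\mathbb T$ is spanned by $\Omega\lambda$ and $q$.

Put $g_t=\operatorname{diag}(e^t,e^{-t})$ and $h_s=\begin{pmatrix}1&s\\0&1\end{pmatrix}$. The surface $h_sX$ has suspension data $(\pi,\lambda_s,\tau)$. We identify the cohomology of all the surfaces $g_th_sX$. Their Hodge norms are denoted by $\|\cdot\|_{s,t}$, or by $\|\cdot\|_t$ when $s$ is understood. By [Fo],
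$$\|v\|_{s,t'}\le e^{|t-t'|}\|v\|_{s,t},\qquad \|v\|_{s',t}\le C\|v\|_{s,t}\quad\text{if }|s-s'|\le e^{-2t}.\tag{1}$$
On $k$-th exterior powers these factors are raised to the power $k$.

For an integer $t\ge0$, let $\mathcal J_t$ be the partition of $\mathbb R$ into dyadic intervals whose common length lies in $(e^{-2t}/2,e^{-2t}]$. We write $J_t(s)$ for the interval containing $s$.

### 1.2 The cocycle over the orbit closure

By [EM] and [EMM], $\mathcal M$ is an affine invariant submanifold and supports an ergodic invariant probability measure $\mu$. Marked points are allowed; as usual, one removes them by passing to a cover branched over them. We use three known facts.

**(A)** The projection of the tangent space of $\mathcal M$ is defined over a totally real number field $\mathbf k$. Its Galois conjugates $H_\iota$ are flat symplectic subbundles, pairwise orthogonal for the symplectic form and for the Hodge norms, and $H=\bigoplus H_\iota$ ([Wr], [AEM], [EFW, §4.2]). No exponent of $H$ vanishes, and the monodromy is Zariski dense in each $\mathrm{Sp}(H_\iota)$ [Fi, Cor. 1.7]. The exponent $1$ is simple and is carried by $\mathbb T\subset H_{\rm id}$ [Fo].

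**(B)** The algebraic hull of the cocycle over the $\mathrm{SL}(2,\mathbb R)$-action is the stabilizer of $\mathbb T$ in the Zariski closure of the monodromy [EFW, Thm. 1.1].

**(C)** For almost every $s$, the orbit $(g_th_sX)_{t\ge0}$ is equidistributed for $\mu$. It is also Oseledets regular, with the exponents of $\mu$, on every continuous invariant subbundle of a tensor power of $H^1$ [CE, Thms. 1.1, 1.2].

The statement in [CE] concerns rotations. It applies to $h_s$, which is a lower triangular matrix times a rotation. Regularity implies that, for a splitting $\bigoplus F_i$ adapted to the Oseledets filtration, with exponents $\theta_i$,
$$\Big\|\sum v_i\Big\|_t=e^{o(t)}\max_i e^{\theta_it}\|v_i\|_0\qquad\text{uniformly in }v_i\in F_i.\tag{2}$$

We call *pieces* the plane $\mathbb T$, its orthogonal in $H_{\rm id}$ (if non-zero), and the $H_\iota$ with $\iota\ne{\rm id}$.

The monodromy is Zariski dense in $\prod\mathrm{Sp}(H_\iota)$. Otherwise, by Goursat's lemma, two of the $H_\iota$ would be isomorphic over a finite cover of $\mathcal M$. After a Galois conjugation one of them is $H_{\rm id}$, and the exponent $1$ would not be simple. By (B), the algebraic hull on $H$ is therefore $\mathbf G=\prod_P\mathrm{Sp}(P)$, the product over the pieces.

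The Lefschetz decomposition splits $\wedge^kH$ orthogonally into continuous invariant subbundles, which we call *summands*. Each summand is a tensor product of primitive powers $\wedge_0^{a_P}P$. It is irreducible under $\mathbf G$, so it has no proper non-zero measurable invariant subbundle. Its top exponent is the sum over $P$ of the $a_P$ largest exponents of $P$.

This exponent is positive unless all the $a_P$ vanish. In that case the summand is *trivial*: it is spanned by a product of symplectic bivectors, whose Hodge norm is constant. For $z\in\wedge^kH$ we write $z=z'+z''$, where $z''$ is the component in the trivial summands.

### 1.3 Levels of the Rauzy–Veech algorithm

For almost every $s$, the map $T_s$ has no connection and is uniquely ergodic [KMS]. We call *level $n$* the first step of the Rauzy–Veech algorithm at which some return time is at least $e^n$.

Let $I^{(n)}$ and $I^{(n)}_\alpha$ be the intervals at level $n$. Let $Y^{(n)}_\alpha$ be the itinerary of $I_\alpha^{(n)}$ under $T_s$ until its return, a word in the alphabet $\mathcal A$. Its letter count is the row $\alpha$ of the Rauzy–Veech matrix $B_n$. For $m\le n$, the word $Y_\alpha^{(n)}$ is a concatenation of words $Y^{(m)}_\beta$, its *blocks of level $m$*.

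**Lemma 1.3.** *For almost every $s$, uniformly in $\alpha\in\mathcal A$ and $v\in H^1(X,\mathbb R)$,*
$$|I^{(n)}_\alpha|=e^{-n+o(n)},\qquad |Y^{(n)}_\alpha|=e^{n+o(n)},\qquad \|B_nv\|=e^{o(n)}\|v\|_n .$$

*Proof.* We use a classical fact ([Ra], [V]). Suppose that a surface without vertical saddle connection has two presentations by suspension data, with bases on the same horizontal separatrix. Then the one with the shorter base is obtained from the other by Rauzy–Veech steps, up to the names of the letters.

Choose $M\in\mathcal M$ with no horizontal or vertical saddle connection. It has a presentation on each outgoing horizontal separatrix. These presentations persist on a neighbourhood $\mathcal O$ of $M$, with data in a compact set.

Hence, if $t$ is large and $g_th_sX\in\mathcal O$, some step of the algorithm for $T_s$ has all its lengths comparable to $e^{-t}$ and all its return times comparable to $e^t$. At this step $\|Bv\|$ is comparable to $\|v\|_t$.

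By (C), the gaps between such times $t$ are $o(t)$. Lengths decrease and return times increase along the algorithm, which gives the first two estimates. The matrix leading from one of these steps to a later step has norm at most the ratio of the largest final return time to the smallest initial one. It is unimodular, so its inverse is bounded by a power of this ratio. Together with (1), this gives the third estimate. ∎

In particular, $Y^{(n)}_\alpha$ has at most $e^{n-m+o(n)}$ blocks of level $m$.

By Egorov's theorem, $\mathcal I$ is, up to a null set, a countable union of sets $\mathcal S$ on which all the terms $o(n)$ are uniform. It is enough to work on one such set. We shrink it in the same way whenever a new almost sure estimate becomes available. Two consequences of Lemma 1.3 will be needed:
$$\text{for }J\in\mathcal J_n,\text{ the points of }J\cap\mathcal S\text{ have at most }e^{o(n)}\text{ different paths up to level }n+1.\tag{3}$$
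Indeed, along a fixed path the lengths at level $n+1$ are affine functions of $s$. Their slopes are the suspension data at this level, which are at most $\|B_{n+1}q\|=e^{n+o(n)}$. So these lengths stay positive, and the path does not change, within distance $e^{-2n-o(n)}$ of a point of $\mathcal S$.

For the second consequence, denote the symplectic form by $(\cdot,\cdot)$. For $\xi\in\mathbb Z^{\mathcal A}$, define $\bar\xi\in H$ by $(\bar\xi,v)=\langle\xi,v\rangle$ for $v\in H$. The vectors $\bar\xi$ form a lattice $\mathcal L$ in $H$, made of rational vectors. Its covolume is the same for all the Hodge norms. Since $B_m$ is unimodular, there is $C$ depending only on $d$ such that
$$\#\{z\in\wedge^k\mathcal L:\|z\|_{s,m}\le e^{\eta n}\}\le e^{C\eta n+o(n)}\qquad(s\in\mathcal S,\ m\le n,\ \eta>0).\tag{4}$$

### 1.4 Exponents and affine i.e.m.

By Lemma 1.3, $\chi(w)=\limsup\frac1n\log\|B_nw\|$.

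**Lemma 1.4.** *For almost every $s$, each $w\in\mathbb R^{\mathcal A}$ is the sum of a vector of $H^1(X,\mathbb R)$ and a vector of exponent at most $0$.*

*Proof.* The class of $w$ modulo $H^1(X,\mathbb R)$ is given by its values on small loops around $\Sigma$. As there are finitely many combinatorial data, this class has representatives $c_n$ with $\|B_nc_n\|$ bounded. The differences $e_n=c_{n+1}-c_n$ lie in $H^1(X,\mathbb R)$ and satisfy $\|e_n\|_n\le e^{o(n)}$.

In an adapted splitting, write $e_n=e_n^++e_n^-$, separating the positive exponents from the others. By (2), the series $c=c_0+\sum e_j^+$ converges. The identity
$$c=c_n-\sum_{j<n}e_j^-+\sum_{j\ge n}e^+_j$$
then gives $\chi(c)\le0$. ∎

If $\chi(w)<1$, then $\langle\lambda_s,w\rangle=\sum_\alpha|I_\alpha^{(n)}|(B_nw)_\alpha$ tends to $0$. Since the exponent $1$ is simple, it follows that $E_1=\{\chi<1\}$.

A factor of $Y_\alpha^{(n)}$ splits into $e^{o(n)}$ blocks of levels at most $n$. As in [Z], its letter count $\xi$ therefore satisfies
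$$|\langle\xi,w\rangle|\le e^{o(n)}\max_{m\le n}\|B_mw\|.\tag{5}$$

A map $T\in\mathrm{Aff}(T_s,w)$ has Rauzy–Veech towers with the same itineraries as those of $T_s$. The floors of level $n$ partition $[0,1]$. Within a tower, their lengths are proportional to the exponentials of the Birkhoff sums of $w$. The (maximal) wandering intervals of $T$ are the interiors of the non-trivial intersections of nested floors. They are permuted by $T$, with no periodic orbit [MMY, §2.2].

## 2. Diophantine estimates for the Kontsevich–Zorich cocycle

### 2.1 Slow vectors

The next two statements adapt the method of [EM, Lemma 14.4] and [CE, §2] to horocycles and to families of vectors.

**Lemma 2.1.** *Let $W$ be a summand. For $\mu$-almost every $M$, each non-zero $z\in W_M$ has the top exponent of $W$ along the orbit of $h_\sigma M$, for almost every $\sigma\in\mathbb R$.*

*Proof.* Let $S(M)\subsetneq W_M$ be the space of vectors whose exponent is less than the top one. It is invariant under lower triangular matrices. For an integer $r\ge1$, put
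$$\phi_r(M)=\min_{z\ne0}\operatorname{Leb}\{|\sigma|\le r: z\notin S(h_\sigma M)\}.$$
The minimum is attained, by lower semicontinuity. Let $\mathcal D_r$ be the set of $M$ such that $\phi_r(g_tM)\to0$ as $t\to+\infty$.

If $\sigma_0$ is a density point of $\{\sigma:z\in S(h_\sigma M)\}$ for some $z\ne0$, then $h_{\sigma_0}M\in\mathcal D_r$ for every $r$. So the lemma follows from Fubini's theorem if some $\mathcal D_r$ is null.

Otherwise, ergodicity gives $\phi_r=0$ almost everywhere, for every $r$. The space of those $z$ which lie in $S(h_\sigma M)$ for almost all $\sigma\in\mathbb R$ is then non-zero. It is also the space of those $z$ which lie in $S(gM)$ for almost all $g\in\mathrm{SL}(2,\mathbb R)$. It is therefore a proper invariant subbundle of $W$, a contradiction. ∎

### 2.2 Growth of small families of vectors

**Proposition 2.2.** *Let $W\subset\wedge^kH$ be a sum of summands whose top exponents are at least $\Lambda>0$, and let $\varepsilon>0$. There is $\kappa>0$ with the following property.*

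*For $0\le m\le n$ and $J\in\mathcal J_m$, let $Z_n(J)\subset W$ be a set with at most $e^{\kappa n}$ elements when $n$ is large. Then, for almost every $s\in\mathcal I$ and all large $n$,*
$$\|z\|_{m'}\ge e^{\Lambda(m'-m)-\varepsilon n}\|z\|_m\qquad\text{whenever } m\le n,\quad m\le m'\le2n,\quad z\in Z_n(J_m(s)).$$

*Proof.* Put $\varepsilon_1=\varepsilon/20k$. Choose $0<\rho\le\varepsilon_1$ such that $4\rho^{\varepsilon_1}\le e^{-2}$. For an integer $L$, let $\mathcal O_L$ be the set of $M\in\mathcal M$ such that every unit vector $z\in W_M$ satisfies
$$\operatorname{Leb}\{|\sigma|\le8:\|z\|_{g_Lh_\sigma M}\le e^{(\Lambda-\rho/2)L}\}<\rho/2 .$$
The left-hand side is upper semicontinuous in $(M,z)$, so $\mathcal O_L$ is open.

Almost every $M$ belongs to $\mathcal O_L$ for all large $L$. To see this, let $S_\sigma$ be the space of vectors of exponent less than $\Lambda$ for $h_\sigma M$. For almost every $\sigma$, regularity gives
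$$\|z\|_{g_Lh_\sigma M}\ge e^{\Lambda L-o(L)}\operatorname{dist}(z,S_\sigma),$$
uniformly in $z$. By Lemma 2.1 and Dini's theorem, $\operatorname{Leb}\{|\sigma|\le 8:\operatorname{dist}(z,S_\sigma)\le r\}$ tends to $0$ with $r$, uniformly on the unit sphere. This proves the assertion. We fix a large $L$ with $\mu(\mathcal O_L)>1-\rho$.

Call $J\in\mathcal J_t$ *good* if $g_{t'}h_{s_0}X\in\mathcal O_L$ for some $s_0\in J$ and $t'\in[t,t+1]$. By (C), for almost every $s$ and large $n$, the interval $J_t(s)$ is good for all but at most $3\rho n$ integers $t\le2n$.

Given $z\in W$, say that $s$ *fails at time $t$* if $J_t(s)$ is good and $J_{t+L}(s)$ contains a point $s'$ such that
$$\|z\|_{s',t+L}<e^{(\Lambda-\rho)L}\|z\|_{s',t}.$$
This depends only on $J_{t+L}(s)$. We have $g_{t'+L}h_sX=g_Lh_\sigma(g_{t'}h_{s_0}X)$, with $\sigma=e^{2t'}(s-s_0)\in[-8,8]$. So (1) shows that, for $L$ large enough, the failing points occupy at most a proportion $\rho$ of each interval of $\mathcal J_t$.

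Fix $J\in\mathcal J_m$, a vector $z$, and a residue class modulo $L$. The points which fail at $\varepsilon_1n/L$ or more times of this class in $[m,2n]$ occupy a proportion of $J$ at most
$$2^{2n/L+1}\rho^{\varepsilon_1n/L}\le2e^{-2n/L}.$$
Take $\kappa=1/L$, and sum over $z\in Z_n(J)$, over $m$ and over the classes. By the Borel–Cantelli lemma, almost every $s$ avoids all these sets when $n$ is large.

For such an $s$, choose a class containing at most $3\rho n/L$ times at which $J_t(s)$ is not good. Cut $[m,m']$ along this class. On a good step without failure, $\log\|z\|$ gains at least $(\Lambda-\rho)L$. On any other step, and on each of the two end pieces, it loses at most $kL$. Since $\Lambda\le k$, the total deficit with respect to $\Lambda(m'-m)$ is at most
$$2\rho n+2k(\varepsilon_1+3\rho)n+4kL\le\varepsilon n$$
for large $n$. ∎

### 2.3 A Liouville inequality

From here until the end of §3.5, $X$ is Diophantine. This hypothesis enters only through the next lemma, where the norm is the Hodge norm of $X$.

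**Lemma 2.3.** *There is $A>0$ such that $\|z'\|\ge A^{-1}\|z\|^{-A}$ for every non-zero decomposable $z\in\wedge^k\mathcal L$ with $0<k<\dim H$.*

*Proof.* Let $R$ be the rational subspace represented by $z$. Put $\rho=\|z'\|/\|z\|$, which we may assume to be small. Fix finitely many elements $g\in\mathbf G$ spanning the algebra $\bigoplus_P\operatorname{End}(P)$.

They fix $z''$, so $\|gz-z\|\le C\rho\|z\|$. Hence $\operatorname{dist}(gx,R)\le C\rho\|x\|$ for $x\in R$. By linearity, the same holds for every element of norm at most $1$ in the algebra.

Therefore, for each piece $P$, either the orthogonal projection $R\to P$ has norm at most $\sqrt\rho$, or every unit vector of $P$ is within $C\sqrt\rho$ of $R$. It follows that $R$ is within $C\sqrt\rho$ of a sum of pieces. Its symplectic orthogonal $R^\perp$ in $H$ is within $C\sqrt\rho$ of the sum of the other pieces. Both subspaces have height at most $C\|z\|$.

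If $\mathbf k=\mathbb Q$, there are exactly two pieces. One of $R$, $R^\perp$ is then a rational plane within $C\sqrt\rho$ of $\mathbb T$, and the Diophantine hypothesis gives the result.

If $\mathbf k\ne\mathbb Q$, take $\iota\ne{\rm id}$. One of $R$, $R^\perp$ contains $H_\iota$ up to an error $C\sqrt\rho$. This subspace is annihilated by a non-zero integer linear form on $H$ of size at most $C\|z\|$. The form does not vanish on $H_\iota$, because the conjugates of $H_\iota$ span $H$. Evaluate it on a fixed basis of $H_\iota$ with coordinates in $\iota(\mathbf k)$. Liouville's inequality gives $\|z\|\sqrt\rho\ge c\|z\|^{1-[\mathbf k:\mathbb Q]}$. ∎

### 2.4 Short lattice vectors and a fixed class

**Proposition 2.4.** *Let $u\in H\setminus\{0\}$ and $0<\varepsilon<1$. There is $\delta>0$ such that, for almost every $s$ and all large $n$,*
$$|(\gamma,u)|\ge e^{-\varepsilon n}\|u\|_n\qquad\text{for all }\gamma\in\mathcal L\text{ with }0<\|\gamma\|_n\le e^{\delta n}.$$

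The passage from one vector to a rational subspace, in the proof, is in the spirit of the non-divergence argument of Kleinbock and Margulis [KM].

*Proof.* Let $N=\dim H$. Let $\Lambda>0$ be the least top exponent of a non-trivial summand of the exterior algebra of $H$. Put $\eta_N=\varepsilon/2N$. Choose $\eta_{N-1},\dots,\eta_0$ in this order, each one sufficiently small in terms of the previous one, and put $\delta=\eta_0$.

Suppose that the conclusion fails for some $s\in\mathcal S$ and some large $n$. Put $b=\lceil\log\|u\|_n-\varepsilon n\rceil$, so that $|b|\le 3n$. Define
$$R_j=\operatorname{span}\{\gamma\in\mathcal L:\ \|\gamma\|_n\le e^{\eta_jn},\ |(\gamma,u)|\le e^b\}.$$
Then $R_0\neq0$. Also $R_N\ne H$, since $N$ of its generators have determinant at most $Ce^{(N-1)\eta_Nn-\varepsilon n}$, which is less than the covolume of $\mathcal L$. Hence $R_j=R_{j+1}$ for some $j$.

Call this subspace $R$, and put $\eta=\eta_{j+1}$, $\eta'=\eta_j$ and $k=\dim R$. Let $z$ generate $\wedge^k(R\cap\mathcal L)$. Then $\|z\|_n\le e^{N\eta'n}$.

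*The vector $z'$ is small at an earlier time.* Put $m=n-\lfloor\eta n/3\rfloor$, and let $s_J$ be the midpoint of $J=J_m(s)$. By (1), if $\eta'\le\eta/10$, the subspace
$$\operatorname{span}\{\gamma\in\mathcal L:\ \|\gamma\|_{s_J,m}\le e^{\eta n/2},\ |(\gamma,u)|\le e^b\}$$
lies between $R_j$ and $R_{j+1}$. So it equals $R$, and $z$ belongs to a family of $O(n)$ vectors which depends only on $n$ and $J$.

Apply Proposition 2.2 to the components $z'$ of this family, with error $\Lambda\eta/24$. If $N\eta'<\Lambda\eta/24$, then for almost every $s$ and large $n$ we obtain
$$\|z'\|_m\le e^{-\Lambda\eta n/4}.$$

*It is already small at time $0$.* Let $t\in[0,m]$ be the least integer such that $\|z'\|_t\le1$. The norm of $z''$ is constant, so $\|z\|_t\le2e^{N\eta'n}$. By (1) and (4), $z$ belongs to a family of at most $e^{C\eta'n+o(n)}$ vectors which depends only on $n$ and $J_t(s)$.

Let $\kappa$ be given by Proposition 2.2 for the error $\Lambda\eta/8$. We choose $\eta'$ so small that $C\eta'<\kappa$. Then, for almost every $s$ and large $n$,
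$$\|z'\|_t\le e^{\Lambda\eta n/8}\|z'\|_m\le e^{-\Lambda\eta n/8}.$$
If $t>0$, then (1) gives $\|z'\|_{t-1}\le1$, contrary to the choice of $t$. Hence $t=0$.

We have found that $\|z\|_0\le2e^{N\eta'n}$ and $\|z'\|_0\le e^{-\Lambda\eta n/8}$. This contradicts Lemma 2.3 for large $n$, provided that $AN\eta'<\Lambda\eta/8$. ∎

## 3. Wandering intervals for Diophantine surfaces

### 3.1 Peaks of Birkhoff sums

Let $Y=y_0\dots y_{Q-1}$ be a word. For a position $0\le k<Q$, let $[Y]_k\in\mathbb Z^{\mathcal A}$ be the letter count of $y_0\dots y_{k-1}$. The numbers $\langle[Y]_k,w\rangle$ are the Birkhoff sums of $w$ along $Y$.

The *$w$-peak* of $Y$ is the first position at which this sum is maximal. It is also the $w$-peak of every factor of $Y$ which contains it. A position is *extremal* if it is the $w$-peak for some $w\in\mathbb R^{\mathcal A}$.

Two blocks of the same level are *separated* if there is a third block of that level between them. Let $\Xi_n$ be the set of the vectors $[Y]_{k'}-[Y]_k$ such that:

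- $Y=Y_\alpha^{(n+1)}Y_\beta^{(n+1)}$ for some $\alpha,\beta\in\mathcal A$;
- the positions $k<k'$ lie in separated blocks of level $n$;
- each of $k$, $k'$ is extremal in its block of level $n$.

**Proposition 3.1.** *Let $\theta$ be a principal exponent. For almost every $s$, the set $\Xi_n$ has at most $e^{o(n)}$ elements. Moreover, there is a non-zero subspace $G\subset H$, all of whose non-zero vectors have exponent $\theta$, such that*
$$\min_{\xi\in\Xi_n}\|\xi|_G\|\ge e^{\theta n-o(n)}.$$

Here $\|\xi|_G\|$ is the norm of the linear form $\langle\xi,\cdot\rangle$ on $G$, for a fixed norm on $G$.

### 3.2 Reduction of Theorem A to the Proposition

Say that $w\in E_1$ *has gaps* if $\min_{\xi\in\Xi_n}|\langle\xi,w\rangle|\ge e^{\theta n-o(n)}$.

**3.2.1 Vectors with gaps.** In case (i), $G$ is a line. By Lemma 1.4, a vector $w$ of exponent $\theta$ can be written $v+w'$, with $v\in G\setminus\{0\}$ and $\chi(w')<\theta$. By Proposition 3.1 and (5), $w$ has gaps.

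In case (ii), $G\subset V$. Let $w$ be a vector of the unit ball of $V$ which does not have gaps. For some rational $\varepsilon>0$ and infinitely many $n$, it lies in one of the slabs
$$\{|\langle\xi,\cdot\rangle|\le e^{(\theta-\varepsilon)n}\},\qquad\xi\in\Xi_n .$$
There are $e^{o(n)}$ such slabs, and their width is at most $e^{-\varepsilon n/2}$ for large $n$. Covering them with balls of this radius shows that these vectors form a set of Hausdorff dimension at most $\dim V-1$. The property of having gaps is invariant under scaling.

It remains to show that a vector with gaps is $\theta$-wandering.

**3.2.2 Decay away from a peak.** Let $w$ have gaps. Let $Y$ be a concatenation of one or two words of level $l$, with $w$-peak $k_0$. Put $S_k=\langle[Y]_k-[Y]_{k_0},w\rangle\le0$. We claim that, for $0<\varepsilon<\theta$,
$$S_k\le C_\varepsilon-|k-k_0|^{\theta-\varepsilon},\tag{6}$$
with $C_\varepsilon$ independent of $Y$ and $l$.

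Suppose that $|k-k_0|\ge2$. Let $n<l$ be the largest level at which $k$ and $k_0$ lie in separated blocks. At level $n+1$ they lie in equal or adjacent blocks, so $|k-k_0|\le e^{n+o(n)}$.

Let $k_1$ be the $w$-peak of the block of level $n$ containing $k$. Then $[Y]_{k_1}-[Y]_{k_0}$ or its opposite belongs to $\Xi_n$. Since $S_{k_1}\le0$, we get
$$S_k\le S_{k_1}\le-e^{\theta n-o(n)}.$$
This proves (6) for large $n$. Bounded values of $n$ are absorbed in $C_\varepsilon$.

**3.2.3 The wandering intervals.** Let $T\in\mathrm{Aff}(T_s,w)$ and $\rho>0$. By (6), there is an integer $D$ such that, in every tower of every level, the floors more than $D$ positions away from the peak take up at most a proportion $\rho$ of the tower.

At each level, at most $d(2D+1)$ floors remain. So the floors of length at least $\rho/(d(2D+1))$ cover a set of measure at least $1-2\rho$. These sets decrease as the level increases. Their intersection is, up to a null set, a union of wandering intervals. As $\rho$ is arbitrary, the wandering intervals have full measure.

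Let $K$ be one of them. Since $\sum_k|T^kK|\le1$, there is a first integer $k_0$ at which $|T^kK|$ is maximal. For any $k$, and for $l$ large, both $k$ and $k_0$ lie in two consecutive blocks of level $l$ of the itinerary of $K$. The $w$-peak of this two-block word is $k_0$. Now (6) gives the required decay, and Theorem A follows. ∎

**Remark.** If $\chi(w)=\theta$, then (5) gives the opposite inequality. Thus $\log|T^kK|=-|k|^{\theta+o(1)}$.

### 3.3 Counting extremal positions

Let $\mathcal P_n$ be the set of the vectors $[Y^{(n)}_\alpha]_k$, with $\alpha\in\mathcal A$ and $k$ extremal in $Y_\alpha^{(n)}$. Extreme points of related sets were studied in the self-similar case in [CGM]. The count below is reminiscent of Gusfield's bound for parametric shortest paths [Gu].

**Lemma 3.3.** *Uniformly on $\mathcal S$, the set $\mathcal P_n$ has at most $e^{o(n)}$ elements.*

*Proof.* Fix an integer $r$, and put $n_i=\lfloor in/r\rfloor$ for $0\le i\le r$. Let $\mathcal C$ be the set of letter counts of the runs of consecutive blocks of level $n_{i-1}$ inside the words $Y^{(n_i)}_\beta$, for all $i$ and $\beta$. Then $\#\mathcal C\le e^{2n/r+o(n)}$.

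An arrangement of $\#\mathcal C$ hyperplanes in $\mathbb R^{\mathcal A}$ has $O((\#\mathcal C)^d)$ faces. So this bounds the number of sets of the form $\{c\in\mathcal C:\langle c,w\rangle>0\}$. Fix one of these sets, and consider only the vectors $w$ which produce it.

Suppose that the $w$-peak of $Y^{(n)}_\alpha$ lies in a given block of level $n_i$. Consider two sub-blocks of level $n_{i-1}$ with the same label $\beta$. The Birkhoff sums along the second are those along the first, increased by $\langle c,w\rangle$ for some $c\in\mathcal C$ independent of $w$. If $\langle c,w\rangle>0$, the peak is not in the first sub-block. Otherwise it is not in the second.

So, for each label, at most one sub-block can contain the peak. This leaves at most $d$ choices at each of the $r$ stages, hence at most $d^r$ positions. Altogether $\#\mathcal P_n\le e^{2dn/r+o(n)}$, and $r$ is arbitrary. ∎

A word of level $n+1$ has $e^{o(n)}$ blocks of level $n$. Hence $\#\Xi_n\le e^{o(n)}$, which is the first assertion of Proposition 3.1.

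### 3.4 Near ties determine the direction

**Lemma 3.4.** *Let $u\in H\setminus\{0\}$. For almost every $s$,*
$$\min_{\xi\in\Xi_n}|\langle\xi,u\rangle|\ge e^{-o(n)}\|u\|_n .$$

*Proof.* Fix $0<\varepsilon<1$, and let $\delta$ be given by Proposition 2.4 for $\varepsilon/2$. We may assume that the conclusion of that proposition holds uniformly on $\mathcal S$. Put $\eta=\min(\delta,\varepsilon)/4$ and $m=n-\lfloor\eta n\rfloor$.

Call $s\in\mathcal S$ *bad* if some $\xi\in\Xi_n$ satisfies $|\langle\xi,u\rangle|<e^{-\varepsilon n}\|u\|_n$. For each bad $s$, choose such a vector $\xi=[Y]_{k'}-[Y]_k$. The positions $k$ and $k'$ are also extremal in their blocks of level $m$. Therefore
$$\xi=\gamma+p'-p,\qquad p,p'\in\mathcal P_m,$$
where $\gamma$ is the letter count of the blocks of level $m$ from that of $k$ (included) to that of $k'$ (excluded). Lemma 1.3 and (1) give
$$\|\bar\gamma\|_m\le e^{\eta n+o(n)},\qquad|\langle\gamma+p'-p,u\rangle|\le e^{-3\varepsilon n/4}\|u\|_m .$$

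Fix $J\in\mathcal J_m$. By (3) and Lemma 3.3, the pair $(p,p')$ takes at most $e^{o(n)}$ values on the bad points of $J$. Suppose that two bad points of $J$ have the same pair, with vectors $\gamma_1$ and $\gamma_2$. By (1), for large $n$ and in the norms of either point,
$$\|\bar\gamma_1-\bar\gamma_2\|_m\le e^{\delta m},\qquad|(\bar\gamma_1-\bar\gamma_2,u)|<e^{-\varepsilon m/2}\|u\|_m .$$
Proposition 2.4 forces $\bar\gamma_1=\bar\gamma_2$. So $\bar\gamma$ takes at most $e^{o(n)}$ values on the bad points of $J$.

Now $\bar\gamma$ almost determines $s$. The word counted by $\gamma$ consists of at most two itineraries of orbit segments of $T_s$ which start and end in $I^{(m)}$. Adding the translations along them gives
$$|\langle\gamma,\Omega\lambda\rangle-s\langle\gamma,q\rangle|=|\langle\gamma,\Omega\lambda_s\rangle|\le2|I^{(m)}|\le e^{-m+o(n)} .$$
This word contains a whole block of level $n$, so $\langle\gamma,q\rangle\ge e^{n-o(n)}$. Since $\Omega\lambda$ and $q$ belong to $H$, the two pairings on the left depend only on $\bar\gamma$.

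Each value of $\bar\gamma$ thus confines $s$ to an interval of length $e^{-m-n+o(n)}=e^{-\eta n+o(n)}|J|$. Summing over $J$, the bad set has measure at most $e^{-\eta n+o(n)}$. The Borel–Cantelli lemma concludes the proof. ∎

### 3.5 Proof of the Proposition in 3.1

Let $P\ne\mathbb T$ be a piece of which $\theta$ is an exponent. Let $\theta_1\ge\dots\ge\theta_j=\theta$ be all the exponents of $P$ which are at least $\theta$, repeated according to multiplicity. Fix an isotropic subspace $U\subset P$ of dimension $j$, independent of $s$.

Its Plücker vector $z_U$ lies in the summand $\wedge_0^jP$. Proposition 2.2, with $m=0$, shows that for almost every $s$,
$$\|z_U\|_t=e^{(\theta_1+\dots+\theta_j)t+o(t)}.\tag{7}$$
Hence $U$ is a complement in $P$ to the space of vectors of exponent less than $\theta$. The subspace $G=U\cap E(\theta)$ is therefore non-zero, and its non-zero vectors have exponent $\theta$. Moreover, $P$ has an adapted splitting in which $U$ is the sum of $G$ and of spaces with exponents at least $\theta^+$, for some $\theta^+>\theta$.

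Let $|\xi|_t$ be the norm of $\langle\xi,\cdot\rangle$ on $(U,\|\cdot\|_t)$. Lemma 3.4, applied to a fixed non-zero $u\in U$, gives
$$|\xi|_n\ge e^{-o(n)}\qquad(\xi\in\Xi_n).\tag{8}$$
If $G=U$, the Proposition follows from (8) and (2).

Otherwise $j\ge2$. The contraction $\iota_\xi z_U$ lies in $\wedge_0^{j-1}P$, whose top exponent is $\theta_1+\dots+\theta_{j-1}$. Its norm is $\|\iota_\xi z_U\|_t=|\xi|_t\|z_U\|_t$. For $J\in\mathcal J_n$, the union of the sets $\Xi_n$ over $s\in J\cap\mathcal S$ has at most $e^{o(n)}$ elements, by (3) and §3.3.

So Proposition 2.2 applies to these contractions with every $\varepsilon>0$. Take $m=n$ and $m'=2n$, and divide by (7). We obtain
$$|\xi|_{2n}\ge e^{-\theta n-o(n)}|\xi|_n\qquad(\xi\in\Xi_n).$$
On the other hand, (2) gives
$$|\xi|_{2n}\le e^{o(n)}\max\big(e^{-2\theta n}\|\xi|_G\|,\ e^{-\theta^+n}|\xi|_n\big).$$
For large $n$, the second term of the maximum is too small to account for the lower bound. With (8), this yields $\|\xi|_G\|\ge e^{\theta n-o(n)}$. ∎

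### 3.6 Proof of the Corollary

Suppose that the ratio of two Plücker coordinates of $\mathbb T$ is irrational and is not a Liouville number. A rational plane close to $\mathbb T$ gives a rational approximation of this ratio, with denominator bounded by the height of the plane. Hence $X$ is Diophantine.

This covers surfaces with algebraic periods. It also covers Veech surfaces, whose periods become algebraic after a linear map which does not change $\mathbb T$.

On an affine invariant submanifold, these ratios are rational functions of the period coordinates, with algebraic coefficients. A non-constant ratio is irrational and non-Liouville almost everywhere, and a constant one is algebraic. They are all rational constants only if the submanifold consists of torus covers. This proves (a).

In both cases of (b) we have $H=H^1(X,\mathbb R)$; in genus two, this is because $\dim H\ge4$. The exponents are simple, by §1.2 (A) in genus two and by [AV] for strata. By §1.4, every positive value of $\chi$ on $E_1$ is a principal exponent, and Theorem A (i) applies. ∎

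## 4. Surfaces which are very close to torus covers

The obstruction is a bound of Denjoy–Koksma type along a long cylinder. Related uses of cylinders appear in [AH], and of bounded Birkhoff sums in [FHZ].

### 4.1 Perturbations of cyclic permutations

Let $\xi\in\mathbb Z^{\mathcal A}$ have positive entries, and put $|\xi|=\sum\xi_\alpha$. We call $\xi$ *cyclic* if $T_{\pi,\xi}$ permutes the $|\xi|$ unit intervals cyclically.

Fix an open ball $\mathcal K$ whose closure lies in $\Theta_\pi$. There are constants $0<c_1<C_1$ such that $c_1\le(-\Omega\tau)_\alpha\le C_1$ and $\sum|\tau_\alpha|\le C_1$ for $\tau\in\mathcal K$. Let $c>0$ be small in terms of $c_1$ and $C_1$. Let $\mathcal U_k$ be the open set of positive vectors of the form
$$\lambda=a\xi+\Delta\tau,\qquad \xi\text{ cyclic},\quad|\xi|\ge k,\quad\tau\in\mathcal K,\quad a>0,\quad0<|\Delta|<ca/|\xi| .$$

**Lemma 4.1.** *If $\lambda\in\bigcap_k\mathcal U_k$, if $T_{\pi,\lambda}$ has no connection, and if $\langle\lambda,w\rangle=0$, then no map in $\mathrm{Aff}(T_{\pi,\lambda},w)$ has a wandering interval.*

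*Proof.* Write $\lambda$ as in the definition of $\mathcal U_k$. The endpoints of the subintervals of $T_{\pi,\lambda}$ are within $C_1|\Delta|$ of those of $T_{\pi,a\xi}$, which lie in $a\mathbb Z$. Modulo $a$, each iteration of $T_{\pi,\lambda}$ moves a point in the same direction, by an amount between $c_1|\Delta|$ and $C_1|\Delta|$.

Call a point *safe* if its distance to $a\mathbb Z$ exceeds $2C_1|\Delta|$. At a safe point, the two maps use the same letter and have their images in the same cell of the grid $a\mathbb Z$.

Follow the orbit of a point $x$ in the time direction in which it drifts away from the nearest point of $a\mathbb Z$. After at most $2C_1/c_1+1$ steps it is safe. If $c$ is small enough, it then stays safe for $|\xi|$ more steps. During these steps it visits each cell once, so their letter count is $\xi$.

Since $\langle\xi,w\rangle=-(\Delta/a)\langle\tau,w\rangle$, the Birkhoff sum of $w$ at $x$ is bounded by $C\|w\|$ at some time $j$ with $k\le|j|\le|\xi|+C$. The constant $C$ depends only on $\mathcal K$.

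Every finite part of the itinerary of a wandering interval $K$ of $T\in\mathrm{Aff}(T_{\pi,\lambda},w)$ is an itinerary of $T_{\pi,\lambda}$. We would therefore have $|T^jK|\ge e^{-C\|w\|}|K|$ for infinitely many $j$, which is impossible. ∎

### 4.2 Proof of Theorem B

The multiples of cyclic vectors are dense in the positive cone. Indeed, the row $\alpha$ of a positive Rauzy–Veech matrix is cyclic: it is the length vector obtained in the limit where the tower $\alpha$ has width $1$ and the other towers have width $0$. For a uniquely ergodic i.e.m., these rows converge projectively to the length vector.

Let $\lambda$ be a rational multiple of a cyclic vector, and let $\tau\in\mathcal K$ be rational. The corresponding surface is square-tiled, and its vertical direction consists of one cylinder. The same is true of every image of this direction under the Veech group, which is a lattice.

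If $s_0\in\mathcal I$ represents such an image, then $\lambda+s_0\tau=a\xi$ with $\xi$ cyclic. The vertical component of the core curve is $y=\langle\xi,q\rangle$. It is comparable to $|\xi|$, and $ay$ is the area of the surface.

By ergodicity of the geodesic flow, the geodesic defined by almost every $s\in\mathcal I$ goes arbitrarily far into the corresponding cusp. This provides values $s_0\neq s$ with $y$ arbitrarily large and $|s-s_0|y^2$ arbitrarily small. Hence $\lambda+s\tau\in\mathcal U_k$ for every $k$.

Now, for an arbitrary positive $\lambda$ and $\tau\in\mathcal K$, put
$$f_k(\lambda,\tau)=\operatorname{Leb}\{s:\ \min_\alpha(\lambda+s\tau)_\alpha\ge1/k,\ \ \lambda+s\tau\notin\mathcal U_k\}.$$
This function is upper semicontinuous, and we have just seen that it vanishes on a dense set. So all the $f_k$ vanish on a residual set. The sets $\mathcal U_k$ decrease with $k$. Therefore, for $(\lambda,\tau)$ in this residual set, almost every $s\in\mathcal I$ satisfies $\lambda_s\in\bigcap_k\mathcal U_k$.

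Almost every $T_s$ has no connection and is uniquely ergodic. Any affine i.e.m. with the same path then has its vector $w$ in $E_1$, and Lemma 4.1 applies. Covering $\Theta_\pi$ by countably many balls $\mathcal K$ completes the proof. ∎
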